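\documentclass[11pt, twoside]{article}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=25mm, right=25mm, bottom=30mm]{geometry}
\usepackage{tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newcommand{\sat}{\mathrm{sat}^*}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cG}{\mathcal G}
\begin{document}
\title{\Large\textbf{LINEAR SATURATION FOR SPARSE POSETS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The induced saturation number $\sat(n,\cP)$ of a finite poset $\cP$ is the least size of a maximal family of subsets of $[n]$ with no induced copy of $\cP$. It is conjectured to be $O(n)$ for every $\cP$, but the general upper bounds are polynomials whose degree depends on $\cP$.\\
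We prove the conjectured bound for sparse posets. If $\cP$ is connected, every element is comparable with at most $\Delta$ others, and $|\cP|\geq(2\Delta+2)^{11}$, then $\sat(n,\cP)=O(n)$. For each $\Delta$, the bound therefore holds for all but finitely many connected posets of maximum degree $\Delta$. We also obtain it for all but finitely many posets of height two and maximum degree $\Delta$, connected or not, and for the union of many disjoint copies of any connected poset.
\end{abstract}

\section{Introduction}

An \textit{induced copy} of a finite poset $\cP$ in a family $\cF$ of subsets of $[n]=\{1,\dots,n\}$ is a subfamily which, ordered by inclusion, is isomorphic to $\cP$. We call $\cF$ \textit{$\cP$-free} if it has no such subfamily, and \textit{$\cP$-saturated} if it is maximal among $\cP$-free families. The least size of a $\cP$-saturated family is denoted by $\sat(n,\cP)$. Throughout, $\cP$ is fixed and $n$ is large.

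The \textit{degree} of an element is the number of other elements comparable with it, and an element of degree $0$ is \textit{isolated}. The \textit{components} of a poset are those of its comparability graph, and its \textit{height} is the size of its longest chain. Fences (Figure 1) and crowns (Figure 2) are the simplest connected posets of small degree. The four-point fence is the poset $\mathcal N$, and the four-point crown is the butterfly.
\begin{center}
\begin{tikzpicture}[scale=0.9]
\foreach \x in {0,1,2,3}{\fill (\x,0) circle (2pt); \fill (\x,1.4) circle (2pt);
\fill (\x+6,0) circle (2pt); \fill (\x+6,1.4) circle (2pt);}
\draw (0,0)--(0,1.4)--(1,0)--(1,1.4)--(2,0)--(2,1.4)--(3,0)--(3,1.4);
\draw (6,0)--(6,1.4)--(7,0)--(7,1.4)--(8,0)--(8,1.4)--(9,0)--(9,1.4)--(6,0);
\node at (1.5,-0.7) {Figure 1: a fence};
\node at (7.5,-0.7) {Figure 2: a crown};
\end{tikzpicture}
\end{center}

The study of $\sat(n,\cP)$ was begun by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan \cite{FKK}, who conjectured quadratic growth for the butterfly. Ivan \cite{Iv} proved the lower bound $n+1$ for that poset, and conjectured growth of higher polynomial orders for larger complete bipartite posets. All of these turned out to have saturation number $O(n)$, by work of Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os \cite{KLMPP} and of Liu \cite{Liu}. It is now conjectured that $\sat(n,\cP)=O(n)$ for every $\cP$ (see \cite{BGIJ,IJ4}). Bastide, Groenland, Ivan and Johnston \cite{BGIJ} proved a polynomial upper bound for every poset, and this was improved to $O(n^{|\cP|-1})$ in \cite{BHLT,FIJ}. Linear bounds have been obtained for posets on at most four points \cite{IJ4}, for certain unions of chains \cite{JPYY}, and for posets built as linear sums with antichain layers \cite{IJglue,IJlayers}. Each of these proofs depends on the particular shape of the poset.

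In this paper we show that sparsity is enough. Suppose that all degrees in $\cP$ are at most $\Delta$, that $\cP$ has at least $(2\Delta+2)^{11}$ non-isolated elements, and that the components containing these elements all have the same height. Then $\sat(n,\cP)=O(n)$ (Theorem \ref{main}). The last hypothesis is automatic when $\cP$ is connected or has height two. So the theorem covers all long fences and crowns, and all large connected posets of bounded degree, whatever their height and however complicated their small subposets are. We do not settle the conjecture in full: dense posets remain, and in Section 5 we point to a specific obstacle.

As in \cite{BGIJ}, we first plant a $\cP$-free family and then extend it greedily. What is new is the planted family. It consists of many copies of $\cP$ with one point removed, placed along the edges of a hypergraph of large girth that is not $2$-colourable. Such hypergraphs were found by Erd\H{o}s and Hajnal \cite{EH}, and this is the only outside result that the main proof needs.

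We mention that saturation for chains was studied earlier by Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os \cite{GKL}. For general lower bounds, which we do not consider here, see Freschi, Piga, Sharifzadeh and Treglown \cite{FPST}.

\section{A family that blocks all but $O(n)$ sets}

In this section we build a family $\cF_0$ such that all but $O(n)$ subsets of $[n]$ create a copy of $\cP$ when added to it. We reserve a bounded part $H$ of the ground set, and place copies of $\cP$ with one point missing on small subsets of $H$. The trace of a set $S$ on $H$ will decide which copy $S$ completes. Some elements of each copy are repeated once for every point outside $H$, and this makes them incomparable with $S$.

In Sections 2 and 3 we assume the following. The poset $\cP$ consists of a poset $\cP_0$ with no isolated elements, together with any number of isolated elements. All degrees are at most $\Delta$, all components of $\cP_0$ have height $h\geq2$, and
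\[
p=|\cP_0|\geq(2D)^{11},\qquad\text{where } D=\Delta+1\geq 2.
\]
The words `minimal' and `maximal' refer to $\cP_0$. The \textit{depth} of an element is the size of the longest chain lying strictly above it. We put $m=3D^3$.

\begin{lemma}\label{choice}
There are minimal elements $y,z_1,\dots,z_m$ which all have the same depth $d\geq1$, and no two of which have a common upper bound.
\end{lemma}
\begin{proof}
There are at least $p/D$ minimal elements. Their depths lie between $1$ and $\Delta$, so at least $p/D^2$ of them have the same depth. Each shares an upper bound with at most $D^2$ elements, itself included. A greedy choice gives at least $p/D^4\geq m+1$ elements as required.
\end{proof}

We split $\cP\setminus\{y\}$ into four parts:
\begin{itemize}
\item $W$, the elements above $y$;
\item $R$, the maximal elements not in $W$;
\item $Z=Z_1\cup\dots\cup Z_m$, where $Z_i$ is the set of non-maximal elements $a\geq z_i$;
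\item $N$, the remaining elements, including the isolated ones.
\end{itemize}
Let $R_2$ be the set of elements of $R$ that lie above some $z_i$, and let $R_1=R\setminus R_2$. We have $|W|\leq\Delta$, $|Z_i|\leq\Delta$ and $|R_2|\leq m\Delta$. By Lemma \ref{choice}, no element of $Z_i$ is comparable with an element of $W$ or of another $Z_j$. Also, no element of $R$ is comparable with any other element of $W\cup R$.

Call the elements of $N\cup Z$ \textit{low} and those of $W\cup R$ \textit{high}. No high element lies below a low one. Call the elements of $Z\cup R$ \textit{mobile} and those of $N\cup W$ \textit{fixed}.

Let $\Pi$ be the set of pairs $(a,b)$ with $a$ low, $b$ high and $a\not<b$, \textit{except} for the pairs $(z_i,r)$ with $r\in R_1$. Put $s=3|\cP|^2$ and let $e$ be a set of size $s$. We assign two points of $e$ to each element of $\cP\setminus\{y\}$, and one point to each pair in $\Pi$, using no point twice. For a low element $a$, let $\ell(a)$ consist of the points of all elements $a'\leq a$ and of all pairs $(a',b')\in\Pi$ with $a'\leq a$. For a high element $b$, let $\ell(b)$ consist of the points of all elements $b'\geq b$ and of all pairs $(a',b')\in\Pi$ with $b'\geq b$. These sets have the following properties.
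\begin{enumerate}
\item[(L1)] Each of them is a proper subset of $e$ with at least two points. For low $a,a'$ we have $\ell(a)\subseteq\ell(a')$ exactly when $a\leq a'$. For high $b,b'$ we have $\ell(b)\supseteq\ell(b')$ exactly when $b\leq b'$.
\item[(L2)] For $a$ low and $b$ high, $\ell(a)\cap\ell(b)=\emptyset$ exactly when $a<b$, or $a\in\{z_1,\dots,z_m\}$ and $b\in R_1$.
\item[(L3)] A point of $e$ lies in $\ell(a)$ for at most $D$ low elements $a$, and in $\ell(r)$ for at most one $r\in R$.
\end{enumerate}
Here (L1) and (L3) are immediate. For (L2), a common point comes from a pair $(a',b')\in\Pi$ with $a'\leq a$ and $b\leq b'$. There is no such pair if $a<b$. There is none if $(a,b)=(z_i,r)$ with $r\in R_1$, because $z_i$ is minimal and $r$ is maximal. In every other case $(a,b)$ is itself such a pair.

Now let $e\subseteq H\subseteq[n]$ and put $X=[n]\setminus H$. We give each fixed element $a$ one \textit{label}, namely $\ell(a)$. We give each mobile element $a$ the labels $\ell(a)\cup\{u\}$ for all $u\in X$, and call $u$ the \textit{position} of the label. A label $\Lambda$ of a low element yields the \textit{low set} $\Lambda$, and a label $\Lambda$ of a high element yields the \textit{high set} $[n]\setminus\Lambda$. In both cases we call this set a \textit{copy} of the element, and we speak of its label and its position (if it has one). Different copies of the same element are incomparable.

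The family of all these sets is the \textit{lower gadget} on $e$. To obtain the \textit{upper gadget} on $e$, we build the lower gadget for the dual of $\cP$ and take the complement of every set. Complementation keeps labels and positions, and exchanges low sets with high sets.

It remains to place the gadgets. A \textit{cycle} of length $j\geq2$ in a hypergraph consists of distinct edges $e_1,\dots,e_j$ and distinct points $x_1,\dots,x_j$ with $x_i\in e_i\cap e_{i+1}$, indices being taken modulo $j$. Erd\H{o}s and Hajnal \cite{EH} proved that for all $k,g\geq2$ there is a finite $k$-uniform hypergraph with no cycle of length at most $g$ in which every $2$-colouring of the vertices leaves some edge monochromatic.

We take such a hypergraph with $k=2s$ and $g=4$, and let $H\subseteq[n]$ be its vertex set. Note that $|H|$ depends only on $\cP$. We assume that $n\geq2|H|+5$. We split every edge into two halves of size $s$, called \textit{sites}, and put a lower gadget on one half and an upper gadget on the other. Let $\cF_0$ be the union of all these gadgets.

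\begin{lemma}\label{sites}
Two different sites have at most one common point. If $e_1,e_2,e_3,e_4$ are different sites and each of $e_1,e_2$ meets each of $e_3,e_4$, then all four have a common point.
\end{lemma}
\begin{proof}
The sites form no cycle of length at most $4$. Indeed, such a cycle would have to use both halves of some edge. These are disjoint, so they would be opposite in a cycle of length $4$, and another edge would meet this edge in two points. The first statement follows.

For $i\in\{1,2\}$ and $j\in\{3,4\}$, let $x_{ij}$ be the common point of $e_i$ and $e_j$. These four points are not all distinct. If $x_{13}=x_{24}$ or $x_{14}=x_{23}$ we are done. Otherwise, by symmetry, we may assume that $x_{13}=x_{14}=x$. If $x\notin e_2$, then $x_{23},x,x_{24}$ are distinct and form a cycle of length $3$ with $e_2,e_3,e_4$. Hence $x\in e_2$.
\end{proof}

Since every label has at least two points in its own site, the comparabilities in $\cF_0$ are easy to describe.
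\begin{enumerate}
\item[(C1)] Two low sets, or two high sets, are comparable exactly when their labels are nested. This can happen only within one gadget.
\item[(C2)] No high set is contained in a low set. A low set is contained in a high set exactly when their labels are disjoint.
\end{enumerate}
In particular, a low set and a high set from \textit{different} gadgets are comparable unless they have the same position or both labels contain the common point of the two sites.

\begin{lemma}\label{block}
If $|S\cap X|\geq2$ and $|X\setminus S|\geq2$, then $\cF_0\cup\{S\}$ contains an induced copy of $\cP$.
\end{lemma}
\begin{proof}
Some edge of the hypergraph is disjoint from $S$ or contained in $S$. By duality we may assume that $S\cap e=\emptyset$ for a site $e$ carrying a lower gadget. Pick distinct $u,v\in S\cap X$. From this gadget take the copy of every fixed element, the copy at position $u$ of every element of $Z\cup R_1$, and the copy at position $v$ of every element of $R_2$.

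These sets form an induced copy of $\cP\setminus\{y\}$. Among the low sets this follows from (L1), as no element of $N$ lies above an element of $Z$. Among the high sets it also follows from (L1). A low set and a high set have the same position only when they are copies of elements of $Z$ and $R_1$. Such elements are incomparable in $\cP$, and the common position removes precisely the extra comparabilities allowed by (L2).

Each chosen set meets $e$, so none is contained in $S$. The low sets have at most one point in $X$, and the copies of elements of $R$ miss $u$ or $v$, so none of these contains $S$. The copies of elements of $W$ contain $[n]\setminus e$, and hence contain $S$. Thus $S$ plays the role of $y$.
\end{proof}

\section{A linear upper bound on $\sat(n,\cP)$}

In this section we show that $\cF_0$ has no induced copy of $\cP_0$, from which the theorem follows. Different gadgets are almost completely joined to each other, so a copy of a sparse poset must be concentrated in one gadget. That gadget lacks $y$, but a low set from elsewhere could try to take its place. The elements $z_i$ are there to prevent this: using a set from elsewhere makes most of them useless, and we lose more than we gain.

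Suppose for a contradiction that $\cQ\subseteq\cF_0$ is an induced copy of $\cP_0$. From now on, a \textit{member} means a set in $\cQ$. Every member is comparable with at least one and at most $\Delta$ other members. A \textit{crossing pair} consists of a low member and a high member containing it. A \textit{cluster} is a component of the poset of low members or of the poset of high members. By (C1), each cluster lies in one gadget.

\begin{lemma}\label{cluster}
Every cluster contains a member of a crossing pair. In particular, $\cQ$ has both low and high members.
\end{lemma}
\begin{proof}
In a lower gadget, a chain of low sets corresponds to a chain of non-maximal elements or to a single isolated element. A chain of high sets corresponds to a chain in $W$ or to a single element of $R$. All these chains have at most $h-1$ elements, and by duality the same is true in an upper gadget. So every cluster has height less than $h$, and is not a whole component of $\cQ$.
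\end{proof}

\begin{lemma}\label{heavy}
Some gadget contains at least $K=4D^5$ members.
\end{lemma}
\begin{proof}
Suppose not, and let $E$ be the number of crossing pairs. There are at most $2E$ clusters by Lemma \ref{cluster}, so $p<2EK$. Since $96K^2\Delta<(2D)^{11}\leq p$, we have $E\geq48K\Delta$.

Colour the points of $X$ red and blue independently and uniformly at random. Keep a crossing pair if its low member has no position or a red one, and its high member has no position or a blue one. The two members of a crossing pair never have the same position, so each pair is kept with probability at least $1/4$. Fix a colouring in which at least $12K\Delta$ pairs are kept.

We now choose kept pairs $A_i\subset B_i$ one at a time. After choosing a pair, we discard all pairs that have a member lying in the gadget of $A_i$ or of $B_i$, or a member comparable with $A_i$ or $B_i$. Each step discards fewer than $(2K+2\Delta)\Delta\leq4K\Delta$ pairs, so we can choose four pairs. For $i\neq j$, the sets $A_i$ and $B_j$ are incomparable, lie in different gadgets, and do not have the same position. Their sites therefore meet, and the common point lies in both labels.

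By Lemma \ref{sites}, the sites of $A_1,A_2,B_3,B_4$ have a common point $x$. So do the sites of $A_1,A_3,B_2,B_4$, and it is the same point, because the sites of $A_1$ and $B_4$ meet only once. Applying the previous paragraph to $(A_1,B_3)$ and to $(A_3,B_4)$, we find that $x$ lies in the labels of both $B_3$ and $A_3$. This contradicts $A_3\subset B_3$.
\end{proof}

We next bound how often a mobile element can be used.

\begin{lemma}\label{mult}
In any lower gadget the following hold.
\begin{enumerate}
\item[(i)] At most $D$ copies of any one element of $R$ are members.
\item[(ii)] At most $D^2$ copies of any one element of $Z$ are members.
\item[(iii)] If some high member lies outside this gadget, then the gadget contains at most $3D^4$ low members.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) A copy of $r\in R$ is comparable with no other high set. If it is a member, it therefore contains a low member. That low member is contained in all copies of $r$ except possibly one, so at most $\Delta+1$ of them are members.

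(ii) Call an element $b\in Z_i$ \textit{rare} if at most $D$ of its copies are members. Suppose that the copy of $a\in Z_i$ at position $u$ is a member, and consider its component in the poset formed by the members that are copies, in this gadget, of elements of $Z$. This component consists of copies of elements of $Z_i$ at position $u$. By Lemma \ref{cluster}, one of them, say a copy of $b$, is comparable with a member $M$ outside the component. Then $M$ is a high set or a fixed low set, and so $M$ is comparable with all copies of $b$ except possibly one. Hence $b$ is rare. Thus $u$ is the position of a member that is a copy of a rare element of $Z_i$, and there are at most $\Delta D\leq D^2$ such positions.

(iii) Let $B$ be a high member outside the gadget. At most $\Delta$ low members are contained in $B$. By (L3) and (ii), at most $D^3$ low members of the gadget have a label containing the common point of the two sites. At most $|Z|\leq3D^3\Delta$ have the same position as $B$. Every low member of the gadget is of one of these kinds, and $\Delta+D^3+3D^3\Delta\leq3D^4$.
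\end{proof}

Let $\cG$ be a gadget given by Lemma \ref{heavy}. Taking complements turns $\cF_0$ into the same construction for the dual of $\cP$, so we may assume that $\cG$ is a lower gadget. A member outside $\cG$ is called \textit{foreign}. An \textit{$R$-member} is a member that is a copy in $\cG$ of an element of $R$, and $R_1$-members are defined in the same way.

\begin{lemma}\label{position}
If $A$ is a foreign low member, then all but at most $2D$ of the $R$-members have the same position as $A$.
\end{lemma}
\begin{proof}
Any other $R$-member either contains $A$ or has the common point of the two sites in its label. There are at most $\Delta$ of the first kind. By (L3) and Lemma \ref{mult}(i), there are at most $D$ of the second kind.
\end{proof}

\begin{lemma}\label{nohigh}
No high member is foreign.
\end{lemma}
\begin{proof}
Suppose otherwise. By Lemma \ref{mult}(iii), $\cG$ has at most $3D^4$ low members. These, the members containing them, and the copies of elements of $W$ account for at most $3D^5+\Delta$ members. Let $\mathcal R$ be the set of $R$-members that contain no low member of $\cG$. Then $|\mathcal R|\geq K-3D^5-\Delta>4D$.

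Each set in $\mathcal R$ contains some low member, which must be foreign. By Lemma \ref{position}, every foreign low member has a position, and shares it with more than half of $\mathcal R$. So all foreign low members have the same position $u$, and some set in $\mathcal R$ has position $u$. That set contains no foreign low member, a contradiction.
\end{proof}

\begin{lemma}\label{many}
There are more than $4D$ $R_1$-members.
\end{lemma}
\begin{proof}
Suppose not. By Lemmas \ref{nohigh} and \ref{mult}(i), the number of high members is at most
\[
4D+|R_2|D+|W|\leq4D+3D^4\Delta+\Delta\leq3D^5.
\]
By Lemma \ref{cluster} there are then at most $3D^5\Delta$ foreign clusters, all consisting of low sets. One that lies in a lower gadget has at most $3D^4$ members, by Lemma \ref{mult}(iii). One that lies in an upper gadget has at most $\Delta$ members, since it corresponds to a cluster of high sets in a lower gadget for the dual poset. So there are at most $9D^{10}$ foreign members.

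In $\cG$, at most $|Z|D^2\leq3D^6$ members are copies of elements of $Z$. The copy of an isolated element is not a member, since by Lemma \ref{nohigh} it is comparable with no other member. The remaining elements of $N$ are non-maximal elements of $\cP_0$, and there are at most $p-p/D$ of those. Altogether
\[
p\leq3D^5+9D^{10}+3D^6+p-p/D.
\]
This gives $p\leq10D^{11}$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $\cP$ be a poset in which every element has degree at most $\Delta$. Suppose that $\cP$ has at least $(2\Delta+2)^{11}$ non-isolated elements, and that all components with more than one element have the same height. Then $\sat(n,\cP)=O(n)$.
\end{theorem}
\begin{proof}
We first finish the proof that $\cQ$ cannot exist.

Suppose that the copy of $z_i$ in $\cG$ at position $u$ is a member. By (L2) it is contained in every $R_1$-member whose position is not $u$, so there are at most $\Delta$ of these. By Lemma \ref{many}, more than half of the $R_1$-members have position $u$. By Lemmas \ref{position} and \ref{nohigh}, the same holds for the position of any foreign member. Hence there is a single $u\in X$ which is the position of every foreign member, and of every member that is a copy in $\cG$ of some $z_i$. In particular, at most one copy in $\cG$ of each $z_i$ is a member.

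Let $t$ be the number of elements of $\cP_0$ of depth at least $d$, and call a member \textit{deep} if it has depth at least $d$ in $\cQ$. There are exactly $t$ deep members. We will count them in a second way.

By (C1) and Lemma \ref{nohigh}, every member above a member of $\cG$ lies in $\cG$. Moreover, along an increasing chain in $\cG$ the depths of the corresponding elements of $\cP$ strictly decrease. This is true also for the extra comparabilities in (L2), because $z_i$ has depth $d\geq1$ and the elements of $R_1$ have depth $0$. So a deep member of $\cG$ is a copy of an element of depth at least $d$. The only mobile elements of depth at least $d$ are $z_1,\dots,z_m$, and $y$ has no copy at all. Thus at most $t-m-1$ deep members of $\cG$ are copies of fixed elements, and the others are copies of the $z_i$.
\begin{enumerate}
\item Case 1: there is no foreign member. Then there are at most $(t-m-1)+m<t$ deep members, a contradiction.

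\item Case 2: there is a foreign member. Call a high member \textit{loose} if it does not have position $u$. By Lemma \ref{position} there are at most $|W|+2D\leq3D$ loose members, and so at most $3D\Delta$ members are properly contained in a loose member.

Suppose that a copy of $z_i$ in $\cG$ is deep, and take a chain of $d$ members above it. The top of this chain is a copy of an element of depth $0$, so it is high. It contains the point $u$, so it is loose. Hence at most $3D\Delta$ such copies are deep.

Every foreign cluster has a member contained in a high member, and that high member must be loose. So there are at most $3D\Delta$ foreign clusters. Each consists of low sets at position $u$. In a lower gadget these are copies of elements of a single $Z_i$, and in an upper gadget a mobile low set is comparable with no other low set. Each foreign cluster therefore has at most $\Delta$ members.

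The total number of deep members is at most
\[
(t-m-1)+3D\Delta+3D\Delta^2=t-1-3D^3+3D^2\Delta<t,
\]
again a contradiction.
\end{enumerate}
Therefore $\cF_0$ is $\cP_0$-free, and hence $\cP$-free. Extend it to a $\cP$-saturated family $\cF$. By Lemma \ref{block}, every $S\in\cF$ satisfies $|S\cap X|\leq1$ or $|X\setminus S|\leq1$. It follows that
\[
\sat(n,\cP)\leq|\cF|\leq2^{|H|}\cdot2(|X|+1)\leq2^{|H|+1}n,
\]
and $|H|$ depends only on $\cP$.
\end{proof}

Note that the theorem places no restriction on which small posets occur inside $\cP$. For example, if $\mathcal S$ is any connected poset with $q\geq2$ elements, then the disjoint union of $(2q)^{11}$ or more copies of $\mathcal S$ has saturation number $O(n)$.

\section{Further analysis of posets of height two}

In a poset of height two, all components with more than one element have the same height. So Theorem \ref{main} applies to such a poset unless it has few non-isolated elements. In this section we deal with large posets of this remaining kind by a short application of Dilworth's theorem.

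\begin{lemma}\label{isolated}
If $\cP$ has exactly $p$ non-isolated elements and $|\cP|>2^{p+2}$, then $\sat(n,\cP)=O(n)$.
\end{lemma}
\begin{proof}
Let $\cP_0$ be the poset of non-isolated elements, let $j=|\cP|-p$, and put $X=[n]\setminus[p+1]$. The sets that contain $X$ or are disjoint from $X$ form a family of size $2^{p+2}<|\cP|$, which is therefore $\cP$-free. Extend it to a $\cP$-saturated family $\cF$, and consider a set $S\in\cF$ that meets $X$ but does not contain it.

If $1\notin S$, then $S$ is incomparable with all sets $\{1\}\cup B$, where $B\subseteq\{2,\dots,p+1\}$. If $1\in S$, then $S$ is incomparable with all sets $X\cup B$, for the same $B$. Each of these two cubes contains an induced copy of $\cP_0$, as we see by representing every element by its down-set. So neither class of sets $S$ contains an antichain of size $j$. By Dilworth's theorem each class is a union of at most $j-1$ chains, and $|\cF|\leq2^{p+2}+2(j-1)(n+1)$.
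\end{proof}

\begin{corollary}
Fix $\Delta$. Among the posets with all degrees at most $\Delta$ that are connected or have height at most two, all but finitely many satisfy $\sat(n,\cP)=O(n)$.
\end{corollary}
\begin{proof}
If neither Theorem \ref{main} nor Lemma \ref{isolated} applies to such a poset, then it has $p<(2\Delta+2)^{11}$ non-isolated elements and at most $2^{p+2}$ elements in all.
\end{proof}

\section{Extensions and further work}

We end with one easy extension and with the obstacle that we see to going further.

The conclusion of Theorem \ref{main} still holds if we add to $\cP$ a greatest element, a least element, or both. Indeed, $\cP$ itself has neither, so $\cF_0\cup\{\emptyset,[n]\}$ is $\cP$-free. The copies of $\cP$ found in Lemma \ref{block} extend to copies of the larger poset by means of $\emptyset$ and $[n]$.

We have not tried to optimise the exponent $11$, and the implied constant in Theorem \ref{main} is very large. We also do not claim that $n$ is the true order of growth for the posets considered here.

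Our construction leaves room for sets with one point in $X$ while excluding all sets with two. For some dense posets, the simplest form of this idea provably fails. The \textit{standard example} $\mathcal S_k$ has elements $a_1,\dots,a_k,b_1,\dots,b_k$, with $a_i<b_j$ for $i\neq j$ and no other relations. The following is an analogue of the observation in \cite{Iv} that a butterfly-saturated family contains the union of any two of its singletons.

\begin{proposition}
Let $k\geq4$ and let $\cF$ be $\mathcal S_k$-saturated. Then $\cF$ contains every non-empty union of at most $k-2$ of its singletons. In particular, if $\cF$ contains $q$ singletons then $|\cF|\geq\binom{q}{k-2}$.
\end{proposition}
\begin{proof}
Suppose that such a union $S$ is not in $\cF$. Then $S$ belongs to an induced copy $A_1,\dots,A_k,B_1,\dots,B_k$ of $\mathcal S_k$ in $\cF\cup\{S\}$.
\begin{enumerate}
\item Case 1: $S=B_1$. For each $j\geq2$ choose $x_j\in A_j\setminus B_j$. Since $A_i\subseteq B_j$ for $i\neq j$, these are $k-1$ distinct points of $S$, which is impossible.
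\item Case 2: $S=A_1$. Choose $x\in S\setminus B_1$. The set $\{x\}$ is in $\cF$, and is contained in $B_2,\dots,B_k$ but not in $B_1$. For $j\geq2$ the set $A_j$ is a non-empty subset of $B_1$, so $\{x\}$ is incomparable with $A_j$ and with $B_1$. Replacing $S$ by $\{x\}$ gives an induced copy of $\mathcal S_k$ in $\cF$, a contradiction.\qedhere
\end{enumerate}
\end{proof}

So an $\mathcal S_k$-saturated family of linear size would have only $O(n^{1/(k-2)})$ singletons. We have not been able to construct such a family for any $k\geq4$, and the first case seems to us a good test of the general conjecture.

\begin{question}
Is $\sat(n,\mathcal S_4)=O(n)$?
\end{question}

\end{document}
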